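\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
{\end{genericthm*}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hp}{Homeo^+}
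\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The structure of random homeomorphisms: a short proof]{The structure of random homeomorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15, 37E10; Secondary 28C10, 26A45, 54H11}
\keywords{Haar null, prevalent, homeomorphism group, conjugacy class, Banach indicatrix}

\begin{abstract}
Darji, Elekes, Kalina, Kiss and Vidny\'anszky determined which conjugacy classes of $\hp([0,1])$ and $\hp(\Sone)$ are non-Haar null. We give a short proof of both theorems. The main step is an averaging lemma: a random increasing self-map of an interval, followed by a suitable strong affine contraction, has a unique fixed point with high probability. This lemma replaces the case distinctions and the inductions of the original proofs. For the interval it also gives more: for each probability measure, every non-Haar null class has translates of measure arbitrarily close to one.
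\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Polish group that is not locally compact has no Haar measure, but one can still ask what its random element looks like. The question is made precise by the following notion, for which \cite{EN} is a general reference.

\begin{definition}[Christensen, \cite{C}]
A subset $A$ of a Polish group $G$ is \emph{Haar null} if there are a Borel set $B \supset A$ and a Borel probability measure $\mu$ on $G$ with $\mu(gBh) = 0$ for all $g, h \in G$. The complement of such a set is \emph{co-Haar null}.
\end{definition}

Dougherty and Mycielski \cite{DM} found the non-Haar null conjugacy classes of the infinite symmetric group. Darji, Elekes, Kalina, Kiss and Vidny\'anszky extended this line of work to automorphism groups of countable structures in \cite{auto} and to homeomorphism groups in \cite{DEKKV}. Our purpose is to give simpler proofs of the main results of the latter paper.

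The first result concerns the group $\hp([0,1])$ of increasing homeomorphisms of $[0,1]$, with the uniform topology. We prove it in Section \ref{s:interval}.

\begin{namedthm*}{Theorem \ref{t:interval}}[\cite{DEKKV}]
A map $f \in \hp([0,1])$ has a non-Haar null conjugacy class exactly when its fixed points do not accumulate in $(0,1)$ and no fixed point in $(0,1)$ is a local extremum point of $f(x) - x$. These maps form a co-Haar null set.
\end{namedthm*}

Section \ref{s:circle} treats the group $\hp(\Sone)$ of orientation preserving homeomorphisms of the circle, again with the uniform topology. Rotation numbers and crossing periodic points are recalled there.

\begin{namedthm*}{Theorem \ref{t:circle}}[\cite{DEKKV}]
A map $f \in \hp(\Sone)$ has a non-Haar null conjugacy class exactly when its rotation number is rational and its periodic points are finite in number and all crossing. Such a map has an even number of periodic orbits, and for each rational $r \in [0,1)$ and each integer $k \ge 1$ precisely one of these classes has rotation number $r$ and $2k$ periodic orbits. These maps, together with those of irrational rotation number, form a co-Haar null set.
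\end{namedthm*}

The harder half of each theorem is that every listed class is non-Haar null. For the interval, the proof in \cite{DEKKV} separates four types of fixed point sets, translates compact sets into certain unions of classes, and pairs off classes by inversion. In the case of finitely many fixed points it shows that arbitrarily large numbers of them occur in non-Haar null classes, and then descends by induction, cancelling one fixed point at a time. The circle requires a second induction, which cancels pairs of periodic orbits.

We produce the required fixed points all at once. Let $f$ be a random increasing self-map of $[0,1]$, and let $0 < t < 1 - \delta$. Then $\delta f + t$ has at least one fixed point, while Banach's indicatrix inequality \cite{B} says that on average over $t$ it has at most $(1+\delta)/(1-\delta)$. So if $\delta$ is small, then for some $t$ it has exactly one with high probability. This is Lemma \ref{l:one}. We apply it once for each fixed point, or each periodic orbit, of a model map. On the interval the same argument covers all the classes and gives the stronger Proposition \ref{p:large}.

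For the other half of the theorems we keep the plan of \cite{DEKKV}, which combines a one-parameter family of homeomorphisms with Banach's theorem. We shorten it by replacing $(0,1)$ with $\R$, where the family consists of translations, and by reducing the circle to the line. The function $\psi$ used in this reduction is taken from \cite{DEKKV}. Lemma \ref{l:one} has a relative in the additive group $C[0,1]$: Balka, Darji and Elekes \cite[Theorem 5.2]{BDE}, generalising a result of Antunovi\'c, Burdzy, Peres and Ruscher \cite{ABPR}, showed that a random continuous function meets a suitable deterministic one exactly once with positive probability. We do not use their result.

The proof of Theorem \ref{t:interval} needs only basic measure theory, and that of Theorem \ref{t:circle} needs in addition the elementary properties of the rotation number. For completeness, Section \ref{s:unitary} proves the remaining theorem of \cite{DEKKV}, on the unitary group. Its original proof is already short, and we only remove its dependence on a Steinhaus-type result of \cite{auto}.

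\section{Preliminaries and notation}

We write $\lambda$ for Lebesgue measure. A \emph{translate} of a subset $A$ of a group is a set $gAh$. By definition, $A$ is non-Haar null if for every Borel probability measure some translate of $A$ contains a Borel set of positive measure. In the opposite direction we use the following standard observation.

\begin{lemma}\label{l:witness}
Let $B$ be a conjugacy invariant Borel subset of a Polish group $G$, and let $t \mapsto r_t$ be a continuous map from $[0,1]$ to $G$. If for each $g \in G$ we have $r_t g \notin B$ for almost every $t$, then $B$ is Haar null.
\end{lemma}

\begin{proof}
By conjugacy invariance, $r_t \in gBh$ if and only if $r_t h^{-1}g^{-1} \in B$. So the image of $\lambda$ under $t \mapsto r_t$ vanishes on every translate of $B$.
\end{proof}

Let $\hp(\R)$ be the group of increasing homeomorphisms of $\R$, with the topology of locally uniform convergence. Products of maps are compositions. For $f \in \hp(\R)$, $\delta > 0$ and $t \in \R$, the map $x \mapsto \delta f(x) + t$ is denoted by $\delta f + t$. Let $\fix(f)$ be the set of fixed points of $f$, and put
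\[
  \sigma_f(x) = \sign(f(x) - x).
\]
We call $f$ \emph{transversal} if $\fix(f)$ has no limit point in $\R$ and $\sigma_f$ changes sign at every fixed point. This property is conjugacy invariant, since $\sigma_{h^{-1}fh} = \sigma_f \circ h$.

The next two lemmas are classical. The second is a form of Banach's indicatrix theorem \cite{B}.

\begin{lemma}\label{l:conj}
If $f, g, h \in \hp(\R)$ and $\sigma_f = \sigma_g \circ h$, then $f$ and $g$ are conjugate.
\end{lemma}

\begin{proof}
Replacing $g$ by $h^{-1}gh$, assume that $\sigma_f = \sigma_g$. Choose a point $x$ in each component $J$ of $\R \setminus \fix(f)$. The intervals between $f^n(x)$ and $f^{n+1}(x)$, $n \in \Z$, tile $J$, and those between $g^n(x)$ and $g^{n+1}(x)$ tile $J$ in the same order. Let $k$ map the interval between $x$ and $f(x)$ increasingly onto the one between $x$ and $g(x)$, and extend $k$ to $J$ by the rule $kf = gk$. With $k = \id$ on $\fix(f)$, we get an increasing bijection of $\R$ conjugating $f$ to $g$.
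\end{proof}

For a compact interval $I$, let $N_I(f) \in \{0, 1, \dots, \infty\}$ be the number of fixed points of $f$ in $I$.

\begin{lemma}\label{l:banach}
The function $N_I$ is Borel on $\hp(\R)$, and every $f \in \hp(\R)$ satisfies
\[
  \int_\R N_I(f + t)\,dt \le \lambda(I) + \lambda(f(I)).
\]
\end{lemma}

\begin{proof}
Having $n$ fixed points in $I$ at mutual distances at least $1/k$ is a closed condition, so $\{f : N_I(f) \ge n\}$ is $F_\sigma$.

Partition $I$ into $n$ intervals $J$ of equal length. Let $M_n(t)$ count those $J$ that contain a fixed point of $f + t$, that is, those with $t \in (\id - f)(J)$. The set $(\id - f)(J)$ is an interval of length at most $\lambda(J) + \lambda(f(J))$, so $\int M_n \le \lambda(I) + \lambda(f(I))$. Since $N_I(f+t) \le \liminf_n M_n(t)$, Fatou's lemma applies.
\end{proof}

\section{Homeomorphisms of the interval}\label{s:interval}

An increasing homeomorphism from $(0,1)$ to $\R$ identifies the topological groups $\hp([0,1])$ and $\hp(\R)$, as both carry the topology of pointwise convergence. At an isolated zero, a continuous function changes sign if and only if it has no local extremum there. Hence the maps described in Theorem \ref{t:interval} correspond to the transversal ones, and we work in $\hp(\R)$.

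\begin{proposition}\label{p:ae}
The transversal maps form a Borel set. For every $g \in \hp(\R)$, the map $g + t$ is transversal for almost every $t \in \R$.
\end{proposition}

\begin{proof}
A map $f$ fails to be transversal if and only if some interval $I = [a,b]$ with rational endpoints satisfies
\[
  \text{(i) } N_I(f) = \infty \qquad\text{or}\qquad \text{(ii) } N_I(f) = 1 \text{ and } \sigma_f(a) = \sigma_f(b).
\]
These are Borel conditions. Now fix $I$ and let $f = g + t$. By Lemma \ref{l:banach}, (i) holds only for a null set of $t$. If (ii) holds, then $-t$ is the maximum or the minimum of $g - \id$ on $I$, which leaves at most two values of $t$.
\end{proof}

The following lemma is the main step for both the interval and the circle.

\begin{lemma}\label{l:one}
Let $I = [a,b]$, and let $\nu$ be a Borel probability measure on $\hp(\R)$ concentrated on one of the sets
\[
  \{f : f(a) > a,\ f(b) < b\}, \qquad \{f : f(a) < a,\ f(b) > b\}.
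\]
For every $\eps > 0$ there is an $h \in \hp(\R)$, equal to the identity outside $I$, such that
\[
  \nu(\{f : N_I(hf) = 1\}) > 1 - \eps.
\]
\end{lemma}

\begin{proof}
Inversion interchanges the two sets. If $h(I) = I$, then $N_I(hf^{-1}) = N_I(h^{-1}f)$, since both numbers count the points of $I \times I$ common to the graphs of $f$ and $h$. So it suffices to treat the first set. After an affine change of variable $I = [0,1]$, and then $f(I) \subset (0,1)$ almost surely. Choose $0 < \delta < \min\{1/2, \eps/8\}$ so small that $f(I) \subset [\delta, 1-\delta]$ with probability greater than $1 - \eps/2$.

If $f(I) \subset I$ and $0 < t < 1 - \delta$, then $\delta f + t$ maps $I$ into itself, so $N_I(\delta f + t) \ge 1$. On the other hand, Lemma \ref{l:banach} applied to $\delta f$ gives
\[
  \int_0^{1-\delta} \big(N_I(\delta f + t) - 1\big)\,dt \le (1 + \delta) - (1 - \delta) = 2\delta.
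\]
By Fubini's theorem there is a $t \in (0, 1-\delta)$ with
\[
  \nu(\{f : N_I(\delta f + t) \ne 1\}) \le \frac{2\delta}{1-\delta} < \frac{\eps}{2}.
\]
The map $y \mapsto \delta y + t$ sends $[\delta, 1-\delta]$ into $(0,1)$, so it agrees there with some $h \in \hp(\R)$ that is the identity outside $I$. This $h$ works, because $hf = \delta f + t$ on $I$ whenever $f(I) \subset [\delta, 1-\delta]$.
\end{proof}

We also need a change of coordinates. Its analogue for finitely generated groups of homeomorphisms is well known, see e.g.\ \cite{D}.

\begin{lemma}\label{l:bounded}
For every compact set $\cK \subset \hp(\R)$ there is a $u \in \hp(\R)$ such that $|f(x) - x| < 1$ for all $f \in u\cK u^{-1}$ and $x \in \R$.
\end{lemma}

\begin{proof}
We may assume that $\cK = \cK^{-1}$. Each set $\{f(x) : f \in \cK\}$ is bounded. Starting from $x_0 = 0$ and working in both directions, we can therefore choose an increasing sequence $(x_n)_{n \in \Z}$, unbounded above and below, with $f(x_n) < x_{n+1}$ for all $f \in \cK$ and all $n$. Take $u$ with $u(x_n) = n/2$. If $f \in u\cK u^{-1}$ and $(n-1)/2 \le x \le n/2$, then $f(x) < (n+1)/2 \le x + 1$. The same bound for $f^{-1}$ gives $x < f(x) + 1$.
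\end{proof}

\begin{proposition}\label{p:large}
Let $\cC$ be the conjugacy class of a transversal map, $\mu$ a Borel probability measure on $\hp(\R)$, and $0 < \eps < 1$. Then some translate of $\cC$ contains a Borel set of $\mu$-measure greater than $1 - \eps$.
\end{proposition}

\begin{proof}
As its fixed points do not accumulate, a member of $\cC$ can be conjugated to a map $f_0$ with $Z = \fix(f_0) \subset 5\Z$. Let $\sigma = \sigma_{f_0}$. The intervals $I_z = [z-2, z+2]$, $z \in Z$, are disjoint, and $\sigma$ has opposite signs at the two ends of each. Let $D$ be the complement of the union of their interiors, and put
\[
  c(x) = x + \sigma(x)\min\{1, \tfrac12\dist(x, Z)\},
\]
where $\dist(x, \emptyset) = \infty$. Then $c \in \hp(\R)$, because $c - \id$ is $\frac12$-Lipschitz, and $c(x) = x + \sigma(x) = x \pm 1$ on $D$.

Take a compact set $\cK$ with $\mu(\cK) > 1 - \eps/2$, and let $u$ be given by Lemma \ref{l:bounded}. Each $f \in \cK' = u\cK u^{-1}c$ satisfies $|f - c| < 1$ everywhere, and hence
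\begin{equation}\label{e:signs}
  \sigma_f = \sigma \text{ on } D.
\end{equation}
Let $\nu$ be the probability measure on $\cK'$ obtained by conditioning $\mu$ on $\cK$ and applying $f \mapsto ufu^{-1}c$. By \eqref{e:signs}, Lemma \ref{l:one} applies to $\nu$ on every $I_z$. Use it with errors $\eps_z > 0$ whose sum is at most $\eps/2$, and call the resulting maps $h_z$. Let $h$ equal $h_z$ on $I_z$ and the identity on $D$. A point $x \in I_z$ is fixed by $hf$ if and only if $f(x) = h_z^{-1}(x)$, so $N_{I_z}(hf) = N_{I_z}(h_zf)$. Thus the Borel set
\[
  \cE = \{f \in \cK' : N_{I_z}(hf) = 1 \text{ for all } z \in Z\}
\]
has $\nu(\cE) \ge 1 - \eps/2$.

Let $f \in \cE$. Since $h$ fixes $D$ pointwise, \eqref{e:signs} gives $\sigma_{hf} = \sigma$ on $D$. Choose $k \in \hp(\R)$ that fixes $D$ pointwise and sends each $z \in Z$ to the unique fixed point of $hf$ in $I_z$. Then $\sigma_{hf} \circ k = \sigma$, so $hf \in \cC$ by Lemma \ref{l:conj}. Hence $h\cE \subset \cC$, and the set $u^{-1}\cE c^{-1}u$ lies in a translate of $\cC$. Its $\mu$-measure is $\mu(\cK)\nu(\cE) > 1 - \eps$.
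\end{proof}

\begin{theorem}\label{t:interval}
A map $f \in \hp([0,1])$ has a non-Haar null conjugacy class exactly when its fixed points do not accumulate in $(0,1)$ and no fixed point in $(0,1)$ is a local extremum point of $f(x) - x$. These maps form a co-Haar null set.
\end{theorem}

\begin{proof}
The non-transversal maps form a Haar null set by Proposition \ref{p:ae} and Lemma \ref{l:witness}, with $r_t = \id + t$. The class of a transversal map is non-Haar null by Proposition \ref{p:large}.
\end{proof}

\section{Homeomorphisms of the circle}\label{s:circle}

Let $\Sone = \R/\Z$. A \emph{lift} of $f \in \hp(\Sone)$ is a map $F \in \hp(\R)$ that induces $f$ modulo $1$. It commutes with $x \mapsto x+1$ and is unique up to adding an integer. We use the following classical facts \cite[Chapter 11]{KH}. The limit $\tau(F) = \lim_n (F^n(x) - x)/n$ exists and does not depend on $x$. The \emph{rotation number} $\tau(f) = \tau(F) \bmod 1$ is a continuous, conjugacy invariant function of $f$, and it is rational if and only if $f$ has a periodic point. If $\tau(F) = p/q$ in lowest terms, $q \ge 1$, then the periodic points of $f$ have period $q$ and are the projections of the fixed points of $F^q - p$. It is clear from the definition that $\tau(F)$ is monotone in $F$, and that $\tau(F) = p/q$ whenever $F^q - p$ has a fixed point.

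Let $\tau(F) = p/q$ in lowest terms. A periodic point of $f$ is \emph{crossing} if $F^q(x) - p - x$ takes both signs in every neighbourhood of a lift of that point. We call $f$ \emph{regular} if $F^q - p$ is transversal, that is, if $f$ has finitely many periodic points and all are crossing. Otherwise we call $f$ \emph{degenerate}. Both terms apply only to maps with rational rotation number, and both properties are conjugacy invariant.

\begin{proposition}\label{p:null}
The set $\cB$ of degenerate maps is Haar null. So is the set $\{f : \tau(f) = \alpha\}$, for each irrational $\alpha$.
\end{proposition}

\begin{proof}
We have $f \in \cB$ if and only if $F^q - p$ is non-transversal for some coprime $p \in \Z$ and $q \ge 1$. The lift with $F(0) \in [0,1)$ is a Borel function of $f$, so $\cB$ is Borel. The second set is closed. We apply Lemma \ref{l:witness} to both sets, with $r_t$ the rotation by $t$.

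Fix any $f \in \hp(\Sone)$ and a lift $F$, so that $F + t$ is a lift of $r_tf$. For $p \in \Z$ and $q \ge 1$ put $\Phi_t = (F+t)^q - p$. Since $F$ is increasing,
\begin{equation}\label{e:speed}
  \Phi_{t+d}(x) \ge \Phi_t(x) + d \qquad (d \ge 0).
\end{equation}
Hence for each $x$ there is a unique number $\psi(x)$ with $\Phi_{\psi(x)}(x) = x$, and
\begin{equation}\label{e:psi}
  \sigma_{\Phi_t}(x) = \sign(t - \psi(x)).
\end{equation}
The function $\psi$ has period $1$. It is continuous, as the sets $\{\psi < t\}$ and $\{\psi > t\}$ are open by \eqref{e:psi}. For $d > 0$ we have $\Phi_{\psi(x)+d}(x+d) > \Phi_{\psi(x)+d}(x) \ge x + d$, and so $\psi(x+d) < \psi(x) + d$. Therefore $v = \id - \psi$ belongs to $\hp(\R)$, and \eqref{e:psi} reads $\sigma_{\Phi_t} = \sigma_{v+t}$. By Proposition \ref{p:ae}, $\Phi_t$ is transversal for almost every $t$. There are countably many pairs $p, q$, so $r_tf \notin \cB$ for almost every $t$.

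Next let $t \in \R$ and $\eta > 0$. By the pigeonhole principle, two iterates of $0$ under $F + t$ are less than $\eta$ apart modulo $1$. This means that $|\Phi_t(x) - x| < \eta$ for suitable $p$, $q$ and $x$. Then $|t - \psi(x)| < \eta$ by \eqref{e:speed}, and $\tau(F + \psi(x)) = p/q$. So the monotone function $t \mapsto \tau(F+t)$ is rational on a dense set, and it takes each irrational value at most once. Hence $\tau(r_tf) = \alpha$ for only countably many $t$.
\end{proof}

The classification of regular maps is standard (compare \cite{GOS} and \cite[Section 4]{DEKKV}), and we include the proof.

\begin{lemma}\label{l:classes}
A regular map has an even number of periodic orbits. For coprime integers $0 \le p < q$ and $k \ge 1$, the regular maps with rotation number $p/q$ and $2k$ periodic orbits form exactly one conjugacy class.
\end{lemma}

\begin{proof}
Let $f$ be regular with $m$ periodic orbits, and let $F$ be its lift with $\tau(F) = p/q \in [0,1)$. List the fixed points of $F^q - p$ increasingly as $(x_i)_{i \in \Z}$, so that $\sigma_{F^q - p} = (-1)^i$ on $(x_i, x_{i+1})$. Then $x_i + 1 = x_{i+mq}$. The map $F$ also shifts the indices, and $F^q(x_i) = x_i + p$ forces $F(x_i) = x_{i+mp}$. Both $F$ and $x \mapsto x+1$ commute with $F^q - p$, so they preserve $\sigma_{F^q - p}$. Thus $mp$ and $mq$ are even, and so is $m$.

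Let $J_i$ be the projection of $(x_i, x_{i+1})$, with $i$ taken modulo $mq$. Let $g$ be another regular map with the same $p$, $q$ and $m$, and with corresponding arcs $J_i'$. The maps $f$ and $g$ induce the same permutation $i \mapsto i + mp$, whose cycles have length $q$. For one $i$ in each cycle, Lemma \ref{l:conj} gives an orientation preserving homeomorphism $h \colon J_i \to J_i'$ with $hf^q = g^qh$. Put $h = g^nhf^{-n}$ on $f^n(J_i)$ for $0 < n < q$. Then $h$ maps every $J_i$ onto $J_i'$, so it extends to an element of $\hp(\Sone)$, and $hf = gh$.

For existence, let $S(x) = x + (10kq)^{-1}\sin(2\pi kqx)$ and $F = S + p/q$. The homeomorphism $S$ commutes with $x \mapsto x + 1/q$. So $F$ is a lift, and $F^q - p = S^q$ is transversal with $2kq$ fixed points in $[0,1)$.
\end{proof}

\begin{proposition}\label{p:regular}
The conjugacy class $\cC$ of a regular map $f_0$ is non-Haar null.
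\end{proposition}

\begin{proof}
Let $f_0$ have $m$ periodic orbits and a lift $F_0$ with $\tau(F_0) = p/q$ in lowest terms. For $f$ near $f_0$, let $F$ be its lift near $F_0$, and write $\hat F = F^q - p$. Choose fixed points $z_1, \dots, z_m$ of $\hat F_0$ representing the periodic orbits of $f_0$. Surround them by compact intervals $I_1, \dots, I_m$ that project to disjoint arcs, and let $A \subset \Sone$ be the union of these arcs. If the intervals are short enough, then $f = f_0$ has the following properties:
\begin{itemize}
\item[(a)] $A \cap f^i(A) = \emptyset$ for $0 < i < q$;
\item[(b)] $\sigma_{\hat F}$ takes the values $1$ and $-1$ at the two ends of each $I_j$, in the same order as $\sigma_{\hat F_0}$;
\item[(c)] if $f^q(x) = x$, then one of $x, f(x), \dots, f^{q-1}(x)$ is interior to $A$.
\end{itemize}
By compactness of the circle, they hold for all $f$ in an open neighbourhood $\cU$ of $f_0$.

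Let $\mu$ be a Borel probability measure. Countably many translates of $\cU$ cover the group, so after translating $\mu$ we may assume that $\mu(\cU) > 0$. Condition $\mu$ on $\cU$. By (b), we can apply Lemma \ref{l:one} to the distribution of $\hat F$ on each $I_j$, with $\eps = 1/m$. This gives maps $h_j$ for which the Borel set
\[
  \cE = \{f \in \cU : N_{I_j}(h_j\hat F) = 1 \text{ for } j = 1, \dots, m\}
\]
has positive measure. Let $h \in \hp(\Sone)$ be the identity outside $A$ and have a lift $H$ equal to $h_j$ on each $I_j$. It suffices to show that $h\cE \subset \cC$.

Let $f \in \cE$. By (a), $(hf)^i = f^i$ on $A$ for $0 \le i < q$, and $(HF)^q - p = H\hat F$ on $I_j$. The fixed points of $H\hat F$ in $I_j$ are the solutions of $\hat F(x) = h_j^{-1}(x)$, so there is exactly one. By (b), $\sigma_{H\hat F}$ changes sign there, since $H$ fixes the ends of $I_j$. Thus $\tau(hf) = p/q$, and $hf$ has exactly $m$ periodic points in $A$, all crossing. By (a) they lie on different orbits. There are no further periodic orbits, for one that missed $A$ would also be an orbit of $f$ of length $q$, contrary to (c). Finally, the crossing property is shared by all points of an orbit, because $HF$ commutes with $(HF)^q - p$. So $hf$ is regular with $m$ periodic orbits, and $hf \in \cC$ by Lemma \ref{l:classes}.
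\end{proof}

\begin{theorem}\label{t:circle}
A map $f \in \hp(\Sone)$ has a non-Haar null conjugacy class exactly when its rotation number is rational and its periodic points are finite in number and all crossing. Such a map has an even number of periodic orbits, and for each rational $r \in [0,1)$ and each integer $k \ge 1$ precisely one of these classes has rotation number $r$ and $2k$ periodic orbits. These maps, together with those of irrational rotation number, form a co-Haar null set.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{p:null} and \ref{p:regular}, and the second from Lemma \ref{l:classes}. The complement of the set in the third is $\cB$, which is Haar null by Proposition \ref{p:null}.
\end{proof}

\section{The unitary group}\label{s:unitary}

Let $\cU(\ell^2)$ be the unitary group with the strong operator topology. In this section $\lambda$ is normalised Lebesgue measure on the group $\T$ of complex numbers of modulus one. Each $U \in \cU(\ell^2)$ has a spectral measure $\mu_U$ on $\T$, defined up to equivalence, and a multiplicity function $n_U$, defined $\mu_U$-almost everywhere. They are conjugacy invariants \cite[Appendix]{P}, and multiplying $U$ by $z \in \T$ rotates both by $z$. We also use the fact that the orbits of a continuous action of a Polish group on a Polish space are Borel \cite[Theorem 15.14]{K}.

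\begin{theorem}[\cite{DEKKV}]\label{t:unitary}
If $U \in \cU(\ell^2)$ has a non-Haar null conjugacy class $\cC$, then $\mu_U$ is equivalent to $\lambda$ and $n_U$ is almost everywhere constant.
\end{theorem}

\begin{proof}
Scalars are central, so $S = \{z \in \T : zU \in \cC\} = \{z \in \T : z\cC = \cC\}$ is a Borel subgroup of $\T$. For every unitary $V$, the set $\{z : zV \in \cC\}$ is empty or a coset of $S$. Lemma \ref{l:witness}, with $r_t = e^{2\pi it}\id$, therefore gives $\lambda(S) > 0$. So $S$ has finite index in the divisible group $\T$, and $S = \T$.

It follows that rotations preserve the $\mu_U$-null sets. Fubini's theorem gives $\lambda(A) = \int \mu_U(zA)\,d\lambda(z)$ for Borel sets $A$, so $\mu_U$ is equivalent to $\lambda$. Also, for each $z$ we have $n_U(zw) = n_U(w)$ for almost every $w$. By Fubini's theorem again, some $w$ satisfies this for almost every $z$.
\end{proof}

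\section{Open problems}

Two questions posed in \cite{DEKKV} are not decided by our arguments. Proposition \ref{p:null} deals with one irrational rotation number at a time, which leads to the first.

\begin{question}
Do the circle homeomorphisms without periodic points form a Haar null set?
\end{question}

The second concerns the countably many classes allowed by Theorem \ref{t:unitary}.

\begin{question}
Does $\cU(\ell^2)$ have any non-Haar null conjugacy class?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABPR} T. Antunovi\'c, K. Burdzy, Y. Peres and J. Ruscher, \emph{Isolated zeros for Brownian motion with variable drift}, Electron. J. Probab. \textbf{16} (2011), 1793--1814.

\bibitem{BDE} R. Balka, U. B. Darji and M. Elekes, \emph{Hausdorff and packing dimension of fibers and graphs of prevalent continuous maps}, Adv. Math. \textbf{293} (2016), 221--274; arXiv:1408.2176.

\bibitem{B} S. Banach, \emph{Sur les lignes rectifiables et les surfaces dont l'aire est finie}, Fund. Math. \textbf{7} (1925), 225--236.

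\bibitem{C} J. P. R. Christensen, \emph{On sets of Haar measure zero in abelian Polish groups}, Israel J. Math. \textbf{13} (1972), 255--260.

\bibitem{auto} U. B. Darji, M. Elekes, K. Kalina, V. Kiss and Z. Vidny\'anszky, \emph{The structure of random automorphisms of countable structures}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8829--8848.

\bibitem{DEKKV} U. B. Darji, M. Elekes, K. Kalina, V. Kiss and Z. Vidny\'anszky, \emph{The structure of random homeomorphisms}, Israel J. Math. \textbf{237} (2020), 75--113; arXiv:1705.01884.

\bibitem{D} B. Deroin, \emph{The group of almost-periodic homeomorphisms of the real line}, arXiv:1102.4524.

\bibitem{DM} R. Dougherty and J. Mycielski, \emph{The prevalence of permutations with infinite cycles}, Fund. Math. \textbf{144} (1994), 89--94.

\bibitem{EN} M. Elekes and D. Nagy, \emph{Haar null and Haar meager sets: a survey and new results}, Bull. Lond. Math. Soc. \textbf{52} (2020), 561--619.

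\bibitem{GOS} N. Gill, A. G. O'Farrell and I. Short, \emph{Reversibility in the group of homeomorphisms of the circle}, Bull. Lond. Math. Soc. \textbf{41} (2009), 885--897.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{P} W. Parry, \emph{Topics in Ergodic Theory}, Cambridge University Press, 1981.

\end{thebibliography}

\end{document}
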